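\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
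\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\coker}{coker}

\title[Jacquet-Langlands correspondence and obstructions]{$p$-adic Jacquet-Langlands correspondence and obstructed Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, for every prime $p$ and every two-dimensional $p$-adic representation $\rho$ of $G_{\Qp}$, that the Jacquet-Langlands constructions of Knight and of Scholze are isomorphic at $\rho$ if and only if $H^2(G_{\Qp},\ad\rho)=0$. We also extend the isomorphism to Hecke eigenspaces for $\GL_2$ over any $p$-adic field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

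\noindent Let $F$ be a finite extension of $\Qp$ and let $D$ be the quaternion division algebra over $F$. A $p$-adic Jacquet-Langlands correspondence should turn admissible Banach representations of $\GL_2(F)$ into admissible Banach representations of $D^\times$. The character identity which defines the classical correspondence is not available for such representations, and the known constructions are geometric.

\medskip

\noindent We are concerned with two of them. Scholze (\cite{sch}) descends a representation $\Pi$ along the period map of the Lubin-Tate tower and takes cohomology on $\PP^1$. Knight (\cite{kn}) tensors $\Pi$ with the completed cohomology of the Drinfeld tower and takes invariants. Both spaces carry a Galois action, and we write $J'(\rho,\Pi)$ and $J(\rho,\Pi)$ for the multiplicity spaces of a two-dimensional Galois representation $\rho$ in them. For $F=\Qp$ one takes for $\Pi$ the representation $B(\rho)$ given by the $p$-adic Langlands correspondence, and obtains $J'(\rho)$ and $J(\rho)$. Chojecki and Knight (\cite[Theorem 1.1]{ck}) showed by patching that $J'(\rho)\simeq J(\rho)$ if $\bar\rho$ avoids three types of representations: sums of characters, self-extensions of a character, and one of the two kinds of extensions between characters whose ratio is cyclotomic.

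\medskip

\noindent Later, Colmez, Dospinescu and Nizio{\l} (\cite[\S3]{cdn}) related Scholze's functor to the perfectoid Drinfeld tower by a spectral sequence. They deduced that the two constructions agree on irreducible mod $p$ representations of $\GL_2(\Qp)$ outside the twists of the Steinberg block, and agree up to finite-dimensional errors inside them. Together with a vanishing theorem of Fust (\cite{fu}), their method gives $J'(\rho)\simeq J(\rho)$ for absolutely irreducible $\rho$. The finite-dimensional errors do occur in general, and the question is when they survive in the multiplicity spaces. Our main theorem answers it.

\begin{theo}\label{main}
Let $p$ be any prime and let $\rho:G_{\Qp}\ra\GL_2(E)$ be any continuous representation. There is a canonical $D^\times$-equivariant map $c:J'(\rho)\ra J(\rho)$ with finite-dimensional kernel and cokernel, and the following are equivalent:
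\begin{enumerate}
\item $H^2(G_{\Qp},\ad\rho)=0$;
\item $c$ is an isomorphism;
\item $J'(\rho)$ and $J(\rho)$ are isomorphic as representations of $D^\times$.
\end{enumerate}
\end{theo}

\noindent Condition (1) fails exactly when $\rho$ is an extension $0\ra\delta\e^{-1}\ra\rho\ra\delta\ra0$, split or not, where $\e$ is the cyclotomic character. So no hypothesis on $\bar\rho$ is needed, but the isomorphism does not extend to all $\rho$. The real work concerns the representations with semisimplification $\delta\oplus\delta\e^{-1}$, where the answer depends on the direction of the extension. A related asymmetry in Scholze's functor was found modulo $p$, for $p\geq5$ and by global methods, by Hu and Wang (\cite[Theorem 1.3]{hw}).

\medskip

\noindent Our proof is local. We compute the Galois action on Scholze's functor for families of principal series. In the unobstructed direction we then differentiate in such a family, in the manner of Greenberg and Stevens (\cite{gs}). In the obstructed direction we construct vectors in $J(\rho)$ which do not come from $J'(\rho)$.

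\medskip

\noindent Our second result removes the assumption $F=\Qp$. There is then no representation $B(\rho)$, and we use the global candidates for it.

\begin{theo}\label{main2}
Let $F$ be any finite extension of $\Qp$. Let $\Pi$ be a Hecke eigenspace in the $p$-adic automorphic forms on a definite quaternion algebra, as in Section \ref{sec-lg}, and let $\rho:G_F\ra\GL_2(E)$ be its local Galois representation. If $H^2(G_F,\ad\rho)=0$, then
$$J'(\rho,\Pi)\simeq J(\rho,\Pi),$$
and both are isomorphic to the multiplicity space of $\rho$ in the corresponding eigenspace in the completed cohomology of the Shimura curve. If $\rho$ is obstructed but not split, the last assertion remains true for $J(\rho,\Pi)$.
\end{theo}

\noindent The first assertion also holds with torsion coefficients and in families (Theorem \ref{theo-lg}). We do not know whether its converse holds for $F\neq\Qp$, and we prove nothing about $\GL_n$ for $n>2$.

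\subsection{Notations}

We put $G=\GL_2(F)$ and $G^1=\SL_2(F)$, and $P=TN$ is the upper triangular Borel subgroup. We write $D^1$ for the kernel of the reduced norm and $D_m=1+\varpi_D^m\cO_D$, with $D_0=\cO_D^\times$. Let $C$ be a completed algebraic closure of $F$. Class field theory is normalised so that $\e(x)=N_{F/\Qp}(x)|N_{F/\Qp}(x)|$.

\medskip

\noindent The coefficient field is a finite extension $E/\Qp$, with ring of integers $\cO$ and uniformiser $\varpi$. We also use complete noetherian local $\cO$-algebras $(A,\fm)$ with finite residue field. Smooth and admissible $A[G]$-modules are meant in the sense of Emerton, as in \cite[\S1.1]{ck}.

\medskip

\noindent All Banach representations are admissible and unitary. The exact functor $V_p=\Hom_\cO(E,-)$ identifies admissible smooth $\cO$-representations, up to isogeny, with Banach representations. Its inverse is $\Pi\mapsto\Pi/\Pi^0$, where $\Pi^0$ is a unit ball. We extend a functor $\Phi$ on smooth representations by $\Phi(\Pi)=V_p\Phi(\Pi/\Pi^0)$. For the functors used below this is the same as $(\varprojlim_s\Phi(\Pi^0/\varpi^s))[1/p]$.

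\section{Two constructions}

\subsection{First construction}

Let $\Omega$ be Drinfeld's half plane over $C$ and let $(\Sigma_m)_{m\geq0}$ be the Drinfeld tower. Thus $\Sigma_0=\Z\times\Omega$, and $\Sigma_m\ra\Sigma_0$ is Galois with group $D_0/D_m$. The groups $G$, $D^\times$ and $W_F$ act on the tower. The set $\pi_0(\Sigma_m)$ is a torsor under $F^\times/\Nrd(D_m)$, on which they act through the determinant, the reduced norm and the reciprocity map (\cite{st}).

\medskip

\noindent Let $\pi$ be an admissible $A[G]$-module killed by a power of $\fm$. We let $G$ act diagonally on the \'etale cohomology $H^1(\Sigma_m,\pi)$ with constant coefficients $\pi$. A component of $\Sigma_m$ is an increasing union of connected affinoids $U_r$, and its $H^1$ is $\varprojlim_rH^1(U_r,\pi)$. So for $\pi$ free over $\cO/\varpi^s$, the group $H^1(\Sigma_m,\pi)$ is the completed tensor product of $H^1(\Sigma_m,\cO/\varpi^s)$ with $\pi$. Knight's functor is
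$$\cK(\pi)=\Big(\varinjlim_mH^1(\Sigma_m,\pi)\Big)^G.$$
For a general admissible $\pi$ we put $\cK(\pi)=\varinjlim_k\cK(\pi[\fm^k])$. For a Banach representation this gives the space $(\hat H^1(\Sigma)\widehat\otimes\Pi)^G$ of \cite[\S2.1]{ck}. The completion of the tensor product is left implicit there; ours is the one produced by \v Cerednik-Drinfeld uniformisation.

\begin{lemm}\label{lem-K}
The functor $\cK$ is left exact. If $\pi$ is killed by a power of $\fm$, then $\cK(\pi)=\varinjlim_mH^1(\Sigma_m,\pi)^G$.
\end{lemm}

\begin{proof}
The functor $H^0(\Sigma_m,-)$ is exact, so $H^1(\Sigma_m,-)$ is left exact. The kernel of $H^1(\Sigma_m,\pi)\ra H^1(\Sigma_{m'},\pi)$ is a product, over $\pi_0(\Sigma_m)$, of copies of $\Hom((D^1\cap D_m)/(D^1\cap D_{m'}),\pi)$. It is independent of $m'\gg m$, because $D^1\cap D_m$ is topologically finitely generated and $\pi$ has finite exponent. Hence a class which is invariant in the limit is invariant at some finite level.
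\end{proof}

\subsection{Second construction}

Let $\cM$ be the Lubin-Tate space of infinite level over $C$. It is a $G$-torsor over $\PP^1_C$, and $\cM/D_m=\Sigma_m$ (\cite{sw}). A smooth representation $\pi$ descends to a sheaf $\cF_\pi$ on $\PP^1_C$, and Scholze's functors are
$$\cS^i(\pi)=H^i(\PP^1_C,\cF_\pi).$$
They form a $\delta$-functor, commute with filtered colimits and vanish for $i>2$. If $\pi$ is admissible, then $\cS^i(\pi)$ is an admissible representation of $D^\times$ with a commuting continuous action of $G_F$ (\cite[Theorems 1.1 and 4.4]{sch}).

\medskip

\noindent One has $\cS^0(\pi)=\pi^{G^1}$. We normalise the actions so that $D^\times$ and $G_F$ act on it through the reduced norm and the reciprocity map to $F^\times=G/G^1$. Twisting $\pi$ by $\delta\circ\det$ then twists $\cS^i(\pi)$ and $\cK(\pi)$ by $(\delta\circ\Nrd)\otimes\delta$, and the centre of $D^\times$ acts through the central character of $\pi$. For the trivial representation we get the cohomology of $\PP^1$, that is
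$$\cS^0(\one)=E,\qquad\cS^1(\one)=0,\qquad\cS^2(\one)=\e^{-1}.$$
For a two-dimensional representation $\rho$ of $G_F$ over $A$ or $E$ we put
$$J'(\rho,\pi)=\Hom_{G_F}(\rho,\cS^1(\pi)),\qquad J(\rho,\pi)=\Hom_{G_F}(\rho,\cK(\pi)).$$

\section{Comparison}

In this section $F$ is arbitrary. We treat two cases together: either $\pi$ is an admissible $A[G]$-module, or $A=E$ and $\pi$ is a Banach representation. In both cases $\pi$ has a central character $\zeta:F^\times\ra A^\times$. We write $k$ for the residue field of $A$ and a bar for reduction to $k$, so that $k=E$ in the Banach case.

\medskip

\noindent The first result is the version, for Knight's functor, of the comparison made in \cite{cdn} at infinite level. The argument is theirs.

\begin{prop}\label{prop-seq}
The representation $\cK(\pi)$ is admissible, the action of $W_F$ on it extends continuously to $G_F$, and there is a functorial exact sequence
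$$0\ra H^1(G^1,\pi)\ra\cS^1(\pi)\ra\cK(\pi)\ra H^2(G^1,\pi)\ra\cS^2(\pi).$$
The groups $H^i(G^1,\pi)$ are artinian $A$-modules, on which $D^\times$ and $G_F$ act through $F^\times=G/G^1$.
\end{prop}

\begin{proof}
Let $G_m=\det^{-1}(\Nrd D_m)$. The groups $G^1$ and $G_m$ act on the Bruhat-Tits tree with an edge as a fundamental domain. Their cohomology is therefore computed from that of three compact subgroups by a Mayer-Vietoris sequence. Since $\pi$ has a central character, it is admissible for $G^1$. We conclude that $H^i(G^1,\pi)$ is artinian, commutes with filtered colimits, and equals $\varinjlim_mH^i(G_m,\pi)$. By passing to colimits and applying $V_p$, we may now assume that $\pi$ is killed by a power of $\fm$.

Consider the stack $\mathcal X_m=[\PP^1_C/D_m]=[\Sigma_m/G]$. By the first presentation, $H^i(\mathcal X_m,\cF_\pi)$ is finite and $\varinjlim_mH^i(\mathcal X_m,\cF_\pi)=\cS^i(\pi)$ (\cite[Proposition 2.8]{sch}). The second presentation gives a spectral sequence
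$$E_1^{ij}=H^j(\Sigma_m\times\underline{G}^i,\pi)\Longrightarrow H^{i+j}(\mathcal X_m,\cF_\pi).$$
Its bottom row computes the cohomology of $G$ with values in the functions from $\pi_0(\Sigma_m)=G/G_m$ to $\pi$. So $E_2^{i0}=H^i(G_m,\pi)$ by Shapiro's lemma, and $D^\times$ and $W_F$ act through their action on $\pi_0$.

If $Q$ is a profinite set and $U=\bigcup_rU_r$ is a component of $\Sigma_m$, then $H^1(U\times Q,\pi)=\varprojlim_rC^0(Q,H^1(U_r,\pi))$, because the groups $H^0$ do not depend on $r$. Thus a class on $\Sigma_m\times\underline G$ vanishes if it vanishes on every slice, and $E_2^{01}=H^1(\Sigma_m,\pi)^G$. By Lemma \ref{lem-K}, the colimit of the sequences of terms of low degree is the sequence we want. Admissibility of $\cK(\pi)$ follows from it.

Finally, $H^1(\Sigma_m,\pi)^G$ is finite, by the sequence at level $m$. It therefore embeds in the cohomology of a finite union of affinoids, on which an open subgroup of inertia acts smoothly. So $W_F$ acts on it through a finite discrete quotient, and the action extends to $G_F$.
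\end{proof}

\noindent We obtain a map $c:J'(\rho,\pi)\ra J(\rho,\pi)$. In the Banach case its kernel $\Hom_{G_F}(\rho,H^1(G^1,\pi))$ is finite-dimensional. So is its cokernel, which is an extension of a subspace of $\Hom_{G_F}(\rho,H^2(G^1,\pi))$ by a subspace of $\Ext^1_{G_F}(\rho,H^1(G^1,\pi))$.

\begin{defi}
A representation $\rho:G_F\ra\GL_2(A)$ is exceptional if $\bar\rho\otimes_k\bar k$ is an extension $0\ra\delta\bar\e^{-1}\ra\bar\rho\otimes_k\bar k\ra\delta\ra0$. Equivalently, it has a quotient character $\delta$ with $\delta^2=\bar\e\det\bar\rho$.
\end{defi}

\noindent By Tate duality, $H^2(G_F,\ad\bar\rho)$ is dual to $\Hom_{G_F}(\bar\rho,\bar\rho(1))$, so exceptional representations are obstructed. For $A=E$ the converse holds. Indeed, a non-zero map $\rho\ra\rho(1)$ has rank one since $\e^2\neq1$, and its image is a character $\delta$ as in the definition.

\begin{theo}\label{theo-crit}
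Suppose that $\rho$ is not exceptional and that $\zeta=\e\det\rho$. Then $c$ is injective. It is an isomorphism if $H^1(G^1,\pi)=0$. It is also an isomorphism if the action of $A[G_F]$ on $\cS^1(\pi)$ factors through its image $\Lambda$ in $\End_A(\rho)$.
\end{theo}

\begin{proof}
For $z\in F^\times$, the element $z^2\in G/G^1$ acts on $H^i(G^1,\pi)$ by $\zeta(z)$. So every Galois constituent of $H^i(G^1,\pi)$ is, over $\bar k$, a sum of characters $\delta$ with $\delta^2=\bar\zeta$. No such character is a quotient of $\bar\rho$, and hence $\Hom_{G_F}(\rho,H^i(G^1,\pi))=0$. It follows that $c$ is injective and that
$$J(\rho,\pi)=\Hom_{G_F}\big(\rho,\cS^1(\pi)/H^1(G^1,\pi)\big).$$
This proves the first two assertions.

Suppose now that $\cS^1(\pi)$ is a $\Lambda$-module and that $H^1(G^1,\pi)\neq0$. It suffices to show that $\rho$ is a projective $\Lambda$-module. The kernel of $\Lambda\ra\End_k(\bar\rho)$ lies in the Jacobson radical, so every simple $\Lambda$-module is a constituent of $\bar\rho$. Therefore $\bar\rho\otimes\bar k$ has a constituent $\delta$ with $\delta^2=\bar\zeta$, and the other one is $\delta\bar\e^{-1}$. Since $\delta$ is not a quotient, the two characters are distinct and the extension is non-split, with subrepresentation $\delta$. In particular both characters are defined over $k$.

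Choose $w\in G_F$ at which they differ. By Hensel's lemma $A[w]\subset\Lambda$ contains an idempotent $e$ such that $e\rho=Av$ has rank one and $\bar v$ lies outside the line $\delta$. The map $\Lambda e\ra\rho$, $x\mapsto xv$, is injective. It is surjective by Nakayama's lemma, because $\bar v$ generates $\bar\rho$. Thus $\rho\simeq\Lambda e$ is projective.
\end{proof}

\section{Local-global compatibilities}\label{sec-lg}

We use the setting of \cite[\S\S5--7]{sch}. Choose a totally real field with a place $\mathfrak p$ whose completion is $F$, and a totally definite quaternion algebra over it which is split at $\mathfrak p$. Exchanging the invariants at $\mathfrak p$ and at one infinite place gives a tower of Shimura curves. Fix a level away from $\mathfrak p$ and an absolutely irreducible modular residual representation of the global Galois group.

\medskip

\noindent Let $\T$ be the corresponding local factor of the completed Hecke algebra over $\cO$. Let $\pi$ and $\mathcal H$ be the corresponding localisations of the space of automorphic forms on the definite algebra and of the completed $H^1$ of the curves, both with coefficients in $E/\cO$. Let $\sigma:G_F\ra\GL_2(\T)$ be the restriction of the Galois representation over $\T$. Then $\pi$ is an admissible $\T[G]$-module with $\pi^{G^1}=0$. Its central character is $\e\det\sigma$, by the Eichler-Shimura relation. By \cite[Theorems 1.3 and 1.4]{sch} we have
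$$\cS^1(\pi)\simeq\mathcal H\simeq\sigma\otimes_\T W$$
for a $\T$-module $W$ with trivial Galois action.

\medskip

\noindent Let $\fa\subset\T$ be an ideal. We consider two cases. In the first, $A=\T/\fa$, $\Pi=\pi[\fa]$ and $\mathcal H_\fa=\mathcal H[\fa]$. In the second, $\T/\fa=\cO$, $A=E$, $\Pi=V_p(\pi[\fa])$ and $\mathcal H_\fa=V_p(\mathcal H[\fa])$. In both we put $\rho=\sigma\otimes_\T A$. The following statement contains Theorem \ref{main2}.

\begin{theo}\label{theo-lg}
If $\rho$ is not exceptional, the natural maps
$$J'(\rho,\Pi)\ra\Hom_{G_F}(\rho,\mathcal H_\fa)\ra J(\rho,\Pi)$$
are isomorphisms. If $A=E$ and $\rho$ is exceptional but not split, the second map is an isomorphism.
\end{theo}

\begin{proof}
By left exactness $\cK(\pi[\fa])=\cK(\pi)[\fa]$. This defines the second map, and the composite is $c$.

Generators of $\fa$ embed $\pi/\pi[\fa]$ into a power of $\pi$. Hence $\cS^0(\pi/\pi[\fa])=0$, and $\cS^1(\pi[\fa])$ embeds into $\sigma\otimes_\T W[\fa]$ (compare \cite[Proposition 7.7]{sch}). So $\cS^1(\Pi)$ is a $\Lambda$-module. If $\rho$ is not exceptional, then $c$ is an isomorphism by Theorem \ref{theo-crit}. The kernel of the second map consists of maps from $\rho$ to $H^1(G^1,\pi)[\fa]$, or to $V_p$ of it. These vanish as in the proof of that theorem. So both maps are isomorphisms.

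Now let $A=E$ and let $0\ra\delta\e^{-1}\ra\rho\ra\delta\ra0$ be non-split. We claim that $H^1(G^1,\pi)$ and $H^2(G^1,\pi)$ are killed by an element of $\T\setminus\fa$. By Proposition \ref{prop-seq} this gives $\mathcal H_\fa\simeq\cK(\Pi)$, which is enough.

The space $V_p(H^1(G^1,\pi)[\fa])$ embeds into $\rho\otimes V_p(W[\fa])$. If it were non-zero, it would contain $\delta\e^{-1}$, whose square is not the central character $\delta^2$ of $\Pi$. So it is zero. The dual of $H^1(G^1,\pi)$ is finitely generated over $\T$, and therefore vanishes after localisation at $\fa$.

For $H^2$, recall that $\pi$ is a direct summand of the continuous functions on a profinite set. The stabilisers of its points in a compact open subgroup of $G$ are finite modulo the centre. Hence a torsion-free compact open subgroup of $G^1$ acts freely on this set and has no higher cohomology on $\pi$. By the Mayer-Vietoris sequence, $H^2(G^1,\pi)$ is killed by a power of $p$.
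\end{proof}

\section{Principal series}

From now on $F=\Qp$. We write $\Ind$ for continuous unnormalised induction from $P$ to $G$, and we put
$$\St=(\Ind\one)/\one,\qquad\alpha=\e\otimes\e^{-1},\qquad I=\Ind\alpha.$$
Let $\lambda:\Qp^\times\ra E$ be a non-zero continuous homomorphism. In $\Ind(1\otimes(1+t\lambda))$, formed over $E[t]/t^2$, consider the functions which are constant modulo $t$, and divide by the line of constant functions with values in $Et$. The result is Breuil's extension
$$0\ra\St\ra B_\lambda\ra\one\ra0.$$

\medskip

\noindent We normalise $B(\rho)$ so that its central character is $\e\det\rho$; thus Colmez's functor sends it to $\rho(1)$. Its formation commutes with twisting and with finite extensions of $E$. We use only the following description (\cite{cdp}, \cite[\S6]{em1}).
\begin{enumerate}
\item[(B1)] If $\rho$ is absolutely irreducible, then $B(\rho)$ is absolutely irreducible and not ordinary.
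\item[(B2)] If $\rho^{ss}=\delta_1\oplus\delta_2$ with $\delta_1/\delta_2\neq\e^{\pm1}$, then the constituents of $B(\rho)$ are $\Ind(\delta_1\e\otimes\delta_2)$ and $\Ind(\delta_2\e\otimes\delta_1)$.
\item[(B3)] If $0\ra1\ra\rho\ra\e^{-1}\ra0$ is non-split, then $B(\rho)$ is a non-split extension $0\ra B_\lambda\ra B(\rho)\ra I\ra0$. Here $\lambda$ is orthogonal, under Tate duality, to the class of $\rho$ in $H^1(G_{\Qp},E(1))$.
\item[(B4)] If $0\ra\e^{-1}\ra\rho\ra1\ra0$ is exact, then $B(\rho)$ contains an extension $0\ra I\ra\Pi_1\ra\St\ra0$, which is split if $\rho$ is. The quotient $B(\rho)/\Pi_1$ is a finite sum of copies of $\one$.
\end{enumerate}
The number of copies of $\one$ in (B4) is a matter of convention, and we allow any number.

\begin{lemm}\label{lem-coh}
If $\chi_1\neq\chi_2$ are unitary characters, then $H^*(G^1,\Ind(\chi_1\otimes\chi_2))=0$. In degrees $0,1,2,3$ the cohomology of $G^1$ has dimensions
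$$1,0,0,1\ \text{ on }\one,\qquad1,2,1,0\ \text{ on }\Ind\one,\qquad0,2,2,0\ \text{ on }\St,$$
and $G$ acts trivially on these groups. The map $H^1(G^1,\Ind\one)\ra H^1(G^1,\St)$ is an isomorphism, and $B_\lambda^{G^1}=0$.
\end{lemm}

\begin{proof}
By Lazard's theorem every compact open subgroup of $G^1$ has cohomology $H^*(\mathfrak{sl}_2,E)$ on $\one$. By the Mayer-Vietoris sequence so does $G^1$. The group $N$ has no higher cohomology with finite constant coefficients, so Shapiro's lemma gives
$$H^i(G^1,\Ind(\chi_1\otimes\chi_2))=H^i(\Qp^\times,\chi_1\chi_2^{-1}).$$
The case of $\St$ follows from the long exact sequence. The action of $G$ is trivial on the groups for $\one$ and $\Ind\one$. On those for $\St$ it is unipotent and factors through the finite group $G/\Qp^\times G^1$, so it is trivial as well. Finally, the class of $B_\lambda$ in $H^1(G^1,\St)=\Hom(\Qp^\times,E)$ is $\pm\lambda\neq0$.
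\end{proof}

\noindent Ludwig's theorem (\cite{lu}, see also \cite{jl}) says that $\cS^2$ vanishes on mod $p$ principal series. By d\'evissage, $\cS^2(\Ind U)=0$ for every finite-dimensional unitary representation $U$ of $T$, and hence $\cS^2(\St)=0$. We also need the Galois action on $\cS^1$, in families. It can be read off from the quotient of $\cM$ introduced by Ludwig, using the computation behind Drinfeld's lemma (cf. \cite{ckz}).

\begin{prop}\label{prop-ps}
Let $R$ be a finite $E$-algebra and let $\chi_1,\chi_2:\Qp^\times\ra R^\times$ be continuous characters with bounded image. Then $G_{\Qp}$ acts on $\cS^1(\Ind(\chi_1\otimes\chi_2))$ through $\chi_2$.
\end{prop}

\begin{proof}
We may replace $R$ by a finite quotient of an order containing the values of the characters. By \cite{sw}, the space $\cM$ classifies pairs $(x_1,x_2)$ of sections of $\cO(1/2)$ on the Fargues-Fontaine curve such that $x_1\wedge x_2$ is a non-zero section of $\cO(1)$ vanishing at the untilt. The section $x_1\wedge x_2$ gives the map to $\pi_0(\cM)$. The non-zero sections of $\cO(1/2)$ are represented by
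$$Z=\Spa L,\qquad L=\bar{\mathbb F}_p(\!(x^{1/p^\infty})\!),$$
and $p\in\Qp^\times$ acts on $Z$ by $x\mapsto x^{p^2}$. Such a section $x_1$ gives an exact sequence $0\ra\cO\ra\cO(1/2)\ra\cO(1)\ra0$, the second map being $x_1\wedge-$. It follows that $(x_1,x_2)\mapsto(x_1,x_1\wedge x_2)$ induces
$$\cM/N\simeq Z_C\times\pi_0(\cM),\qquad Z_C=Z\times_{\bar{\mathbb F}_p}\Spa C^\flat.$$
Here $\mathrm{diag}(a,d)$ acts by $a$ on $Z$ and by $ad$ on $\pi_0(\cM)$. The Weil group acts on $Z_C$ through the factor $\Spa C^\flat$, by $\bar{\mathbb F}_p$-linear automorphisms.

Put $Y=Z/\Qp^\times$ and let $\mathcal G$ be the local system on $Y$ defined by $\chi_1\chi_2^{-1}$. Since $\chi_1(a)\chi_2(d)=(\chi_1\chi_2^{-1})(a)\chi_2(ad)$, Shapiro's lemma for $\cM/P\ra\PP^1_C$ gives
$$\cS^i(\Ind(\chi_1\otimes\chi_2))=H^i(Y_C,\mathcal G)\otimes_R\cS^0(\chi_2\circ\det).$$
So it suffices to prove that $H^i(Y,\mathcal G)\ra H^i(Y_C,\mathcal G)$ is an isomorphism.

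Choose $n\geq1$ with $\chi_1\chi_2^{-1}(p^n)=1$. By descent along the profinite group $\Qp^\times/p^{n\Z}$ and d\'evissage, we are reduced to the same statement for $Z/p^{n\Z}$ with coefficients $\Fp$. The space $Z_C$ is a perfectoid punctured open disc. Its structure sheaf is acyclic, with global sections the ring $L_C$ of series $\sum_{i\in\Z[1/p]}c_ix^i$ over $C^\flat$ which converge for $0<|x|<1$. By Artin-Schreier theory, the two sides are the cohomology of $L$ and of $L_C$ under the group $\Z^2$ generated by the absolute Frobenius $\varphi$ and by $x\mapsto x^q$, where $q=p^{2n}$.

This group is also generated by $\varphi$ and by the map $\psi$ which fixes $x$ and raises the coefficients to the $q$-th power. On both $L$ and $L_C$ the kernel of $\psi-1$ is $\mathbb F_q(\!(x^{1/p^\infty})\!)$. On both, $\psi-1$ is surjective, because $b^q-b=c$ always has a solution with $|b|\leq|c|$. This finishes the proof.
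\end{proof}

\begin{lemm}\label{lem-xi}
If $0\ra\one\ra\Xi\ra I\ra0$ is non-split, then $\cS^2(\Xi)=0$.
\end{lemm}

\begin{proof}
The reduction of $I$ has no non-zero finite quotient. Let $\Xi^0$ be a unit ball of $\Xi$ whose image is the standard unit ball of $I$. If $\Xi^0/\varpi$ has a non-zero finite quotient, then $\Xi^0\cap\one$ surjects onto it, and the kernel is a smaller unit ball with the same image in $I$. This cannot be repeated indefinitely, since in the limit it would give a retraction $\Xi\ra\one$. So we may assume that $\pi=\Xi^0/\varpi$ has no non-zero finite quotient.

The duality theorem of Hansen and Mann (\cite[Theorem 1.2]{hm}) states that, up to a Tate twist,
$$\mathbb D(R\cS(\pi))\simeq R\cS(\mathbb D\pi)[2],$$
where $\mathbb D$ is the derived smooth dual. The smooth dual of an admissible representation is the dual of its largest finite quotient. So $\mathbb D\pi$ lies in degrees $\geq1$, and the right side lies in degrees $\geq-1$. The cohomology of the left side in degree $-2$ is the smooth dual of $\cS^2(\pi)$, which must therefore vanish. But $\cS^2(\pi)$ is finite, being a quotient of $\cS^2(\cO/\varpi)$ by Ludwig's theorem. Hence $\cS^2(\pi)=0$, and the lemma follows by d\'evissage.
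\end{proof}

\begin{lemm}\label{lem-inv}
Let $\Pi$ be a Banach representation with trivial central character. Then $\cK(\Pi)^{D^1}\simeq\Hom_{G^1}(\St,\Pi)$, and an open subgroup of inertia acts on this space through $\e^{-1}$. In particular $\cK(I)^{D^1}=\cK(\Ind\one)^{D^1}=0$.
\end{lemm}

\begin{proof}
Let $\pi=\Pi^0/p^s$. The quotient of $\Sigma_m$ by $D^1$ is $\pi_0(\Sigma_m)\times\Omega$. By the inflation-restriction sequence, the kernel and cokernel of
$$\varinjlim_mH^1(\pi_0(\Sigma_m)\times\Omega,\pi)\ra\Big(\varinjlim_mH^1(\Sigma_m,\pi)\Big)^{D^1}$$
embed into $H^1$ and $H^2$ of $D^1$ with trivial coefficients. These groups are killed by a power of $p$ independent of $s$, as $H_1(D^1,\Z_p)$ and $H_2(D^1,\Z_p)$ are finite.

The units of $\cO(\Omega)$ give Drinfeld's isomorphism
$$H^1(\Omega,\pi)=\Hom\big(C^\infty(\PP^1(\Qp),\Z)/\Z,\pi\big)(-1).$$
It holds for infinite $\pi$ as well, because a principal unit on a large affinoid of $\Omega$ becomes a $p^s$-th power on a given smaller one. Now take $G$-invariants, pass to the limit over $s$ and invert $p$. For large $m$ we have $G^1\subset G_m\subset\Qp^\times G^1$, so we obtain $\Hom_{G^1}(\St,\Pi)(-1)$, with inertia acting on the $\Hom$ through a finite quotient.

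The last assertion follows by Frobenius reciprocity. Indeed, $\St$ is the space of continuous functions on $N$ vanishing at infinity, and it has no non-zero continuous $N$-invariant linear form.
\end{proof}

\section{Unobstructed representations}

In this section we prove that (1) implies (2) in Theorem \ref{main}.

\begin{theo}\label{theo-unob}
If $\rho:G_{\Qp}\ra\GL_2(E)$ is not exceptional, then $c:J'(\rho)\ra J(\rho)$ is an isomorphism.
\end{theo}

\noindent We may enlarge $E$ and twist $\rho$. In case (B1), Fust's theorem (\cite[Theorem 1.4]{fu}) says that $H^*(G^1,B(\rho))=0$. In case (B2) the same holds by Lemma \ref{lem-coh}. In both cases Theorem \ref{theo-crit} applies.

\medskip

\noindent There remains case (B3), where $H^1(G^1,B(\rho))\neq0$. Here we show that $\cS^1(B(\rho))$ is a $\Lambda$-module, in three steps. We first construct $B(\rho)$ by an exact functor. We then use this functor to deform $B(\rho)$ to first order. Finally we show that the deformation determines the Galois extension class in $\cS^1(B(\rho))$.

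\medskip

\noindent Let $\mathcal C$ be the category of Banach representations of finite length all of whose constituents are $\one$ or $\St$.

\begin{lemm}\label{lem-E}
There are exact functors $V\mapsto U(V)$ and $V\mapsto\cE(V)$ on $\mathcal C$, with values in finite-dimensional unitary representations of $T$ and in Banach representations of $G$, and a functorial exact sequence
$$0\ra V\ra\cE(V)\ra\Ind U(V)\ra0.$$
Moreover:
\begin{enumerate}
\item $\cE(\St)=\St$, and $\cE(\one)$ is a non-split extension $\Xi$ as in Lemma \ref{lem-xi};
\item $\cE(B_\lambda)$ is the unique non-split extension of $I$ by $B_\lambda$;
\item $U(\Ind(1\otimes\mu))=\mu\e\otimes\e^{-1}$ for $\mu=\exp(t\lambda):\Qp^\times\ra(E[t]/t^3)^\times$.
\end{enumerate}
\end{lemm}

\begin{proof}
We use Emerton's functor $\Ord$, the right adjoint of $\Ind$, and its derived functors (\cite[\S\S3.6, 3.7 and 4.2]{em2}, \cite{ep}). They vanish in degrees $\geq2$, and
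\begin{gather*}
\Ord(\Ind U)=U,\qquad R^1\Ord(\Ind U)=U^w\otimes\alpha,\\
\Ord(\one)=0,\quad R^1\Ord(\one)=\alpha,\qquad\Ord(\St)=\one,\quad R^1\Ord(\St)=0,
\end{gather*}
where $w$ exchanges the two entries of $T$. There is a functorial exact sequence
\begin{multline*}
0\ra\Ext^1_T(U,\Ord V)\ra\Ext^1_G(\Ind U,V)\\
\ra\Hom_T(U,R^1\Ord V)\ra\Ext^2_T(U,\Ord V).
\end{multline*}
These statements concern smooth $\cO$-representations, and we invert $p$ in them.

Put $U(V)=R^1\Ord V$. For $V\in\mathcal C$, the constituents of $U(V)$ are $\alpha$ and those of $\Ord V$ are trivial. So the connecting maps vanish, and $V\mapsto U(V)$ is exact. For the same reason, if all constituents of $U$ are $\alpha$, then
$$\Hom_G(\Ind U,V)=0,\qquad\Ext^1_G(\Ind U,V)=\Hom_T(U,U(V)).$$
Let $\cE(V)$ be the extension which corresponds to the identity of $U(V)$. By the second formula a map $V\ra V'$ extends to a map $\cE(V)\ra\cE(V')$ lying over $\Ind U(V)\ra\Ind U(V')$. By the first formula this extension is unique. So $\cE$ is a functor, and it is exact because $U(-)$ and $\Ind$ are. Assertions (1)--(3) follow from the formulas above, since $U(B_\lambda)=\alpha$.
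\end{proof}

\noindent Let $\rho$ and $\lambda$ be as in (B3), so that $B(\rho)\simeq\cE(B_\lambda)$. Put $\mu=\exp(t\lambda)$ and $R=E[t]/t^2$.

\begin{lemm}\label{lem-def}
There is a Banach $R$-module $M$ with a continuous action of $G_{\Qp}$ such that $M[t]=tM$, $M/tM\simeq\cS^1(B(\rho))$, and
\begin{equation}\label{eq-ch}
(w-\mu(w))(w'-\e^{-1}(w'))M=0\qquad\text{for all }w,w'\in G_{\Qp}.
\end{equation}
\end{lemm}

\begin{proof}
Let $Q=\Ind(1\otimes\mu)$, formed over $E[t]/t^3$. Let $Q_0\subset Q[t]\simeq\Ind\one$ be the line of constants, and put $Q_j=\{v\in Q:t^jv\in Q_0\}$. Then $Q_1/Q_0\simeq B_\lambda$ and $Q/Q_2\simeq\St$. The representation $V=Q_2/Q_0$ is killed by $t^2$, and multiplication by $t$ gives an exact sequence $0\ra B_\lambda\ra V\ra B_\lambda\ra0$.

Put $M=\cS^1(\cE(V))$. We have $\cS^0(B(\rho))=0$ by Lemma \ref{lem-coh}. We also have $\cS^2(B(\rho))=0$, because $B(\rho)$ is an extension of $\Xi$ by $\St$. So we obtain an exact sequence
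$$0\ra\cS^1(B(\rho))\ra M\ra\cS^1(B(\rho))\ra0,$$
in which the composite from $M$ to $\cS^1(B(\rho))$ and back to $M$ is $t$. This gives the first two assertions.

Since $\cS^0(\St)=0$, the module $M$ embeds into $\cS^1(\cE(Q/Q_0))$. By Lemma \ref{lem-xi} the latter is a quotient of $\cS^1(\cE(Q))$. Now $\cE(Q)$ is an extension of $\Ind(\mu\e\otimes\e^{-1})$ by $\Ind(1\otimes\mu)$. So by Proposition \ref{prop-ps} the relation \eqref{eq-ch} holds on $\cS^1(\cE(Q))$, and hence on $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-unob}]
Fix $w_0\in G_{\Qp}$ with $\e(w_0)\neq1$. Every class in $H^1(G_{\Qp},E(1))$ is represented by a unique cocycle vanishing at $w_0$. Let $\kappa$ be this cocycle for $\rho$, so that in a suitable basis
$$we_1=e_1,\qquad we_2=\e^{-1}(w)(e_2+\kappa(w)e_1).$$

By \eqref{eq-ch} we have $M=M_1\oplus M_2$, where $w_0$ acts by $\mu(w_0)$ on $M_1$ and by $\e^{-1}(w_0)$ on $M_2$. The group $G_{\Qp}$ acts through $\mu$ on $M_1$ and through $\e^{-1}$ on $M/M_1$. For $x\in M_2$ write
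$$wx=\e^{-1}(w)(x+b(w)x),\qquad b(w)x\in M_1.$$
Then $w\mapsto b(w)x$ is a continuous cocycle for the action $\mu\e$ on $M_1$, and it vanishes at $w_0$.

Let $\bar\ell$ be a continuous linear form on $M_1/tM_1\simeq tM_1$, and extend it to a continuous linear form $\ell_0$ on $M_1$. Then $\ell(m)=\ell_0(tm)+t\ell_0(m)$ is an $R$-linear map $M_1\ra R$ lifting $\bar\ell$. Hence the cocycle $w\mapsto\bar\ell(b(w)x)$, with values in $E(1)$, lifts to a cocycle with values in $R(\mu\e)$. The obstruction to such a lifting is the cup product with $\lambda$. So the class of this cocycle is orthogonal to $\lambda$. As $H^1(G_{\Qp},E(1))$ has dimension two, the cocycle is a multiple of $\kappa$.

This holds for all $x$ and $\bar\ell$. Therefore $b(w)\equiv\kappa(w)\nu$ modulo $t$, for a linear map $\nu:M_2/tM_2\ra M_1/tM_1$ independent of $w$. It follows that every vector of $M_1/tM_1$ or of $M_2/tM_2$ lies in the image of a Galois-equivariant map $\rho\ra M/tM$, or is Galois invariant. In either case it is killed by the annihilator of $\rho$. Thus $\cS^1(B(\rho))=M/tM$ is a $\Lambda$-module, and Theorem \ref{theo-crit} applies.
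\end{proof}

\section{Obstructed representations}

It remains to prove that (3) implies (1) in Theorem \ref{main}. After twisting, we are in case (B4). Put $\Pi=B(\rho)$. By Lemma \ref{lem-coh} we have
$$H^2(G^1,\Pi)\simeq H^2(G^1,\Pi_1)\simeq H^2(G^1,\St).$$
We denote this group by $H$. It has dimension two, and $G_{\Qp}$ and $D^\times$ act trivially on it. Proposition \ref{prop-seq} gives a map
$$\partial:J(\rho)\ra\Hom_{G_{\Qp}}(\rho,H)=H,\qquad\partial\circ c=0.$$

\begin{theo}\label{theo-ob}
The map $\partial$ is non-zero, and it is surjective if $\rho$ is not split. The representations $J(\rho)$ and $J'(\rho)$ of $D^\times$ are not isomorphic.
\end{theo}

\noindent We begin by describing $\cK(\St)$ as a Galois module.

\begin{lemm}\label{lem-st}
There is an exact sequence $0\ra X\oplus\fl\ra\cK(\St)\ra H\ra0$, where $G_{\Qp}$ acts trivially on $X$, and $\fl=\cK(\St)^{D^1}$ is a line on which it acts through $\e^{-1}$. Moreover $G_{\Qp}$ acts trivially on $\cK(\St)/\fl$.
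\end{lemm}

\begin{proof}
From $0\ra\one\ra\Ind\one\ra\St\ra0$ we get an exact sequence
$$0\ra\cS^1(\Ind\one)\ra\cS^1(\St)\ra\e^{-1}\ra0.$$
Let $X=\cS^1(\Ind\one)/H^1(G^1,\Ind\one)$. The Galois action on $X$ is trivial by Proposition \ref{prop-ps}. Since $X\subset\cK(\Ind\one)$, Lemma \ref{lem-inv} gives $X^{D^1}=0$.

By Proposition \ref{prop-seq}, Lemma \ref{lem-coh} and the vanishing of $\cS^2(\St)$, the space $\cK(\St)$ has a filtration with successive quotients $X$, $\e^{-1}$ and $H$. By Lemma \ref{lem-inv}, $\fl$ is non-zero and an open subgroup of inertia acts on it through $\e^{-1}$. So $\fl$ maps to zero in $H$, meets $X$ trivially, and maps isomorphically onto the middle quotient. This gives the exact sequence.

For $w\in G_{\Qp}$, the operator $w-1$ on $\cK(\St)/\fl$ factors through a $D^1$-equivariant map $H\ra X$. Such a map is zero, because $X^{D^1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-ob}]
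We have $H^*(G^1,I)=0$ and $\cS^0(\St)=\cS^2(I)=\cS^2(\St)=0$. So Proposition \ref{prop-seq} gives $\cK(I)=\cS^1(I)$ and an exact sequence
$$0\ra\cK(I)\ra\cK(\Pi_1)\ra\cK(\St)\ra0.$$
Let $K'\subset\cK(\Pi_1)$ be the preimage of $\fl$. By Proposition \ref{prop-ps}, $G_{\Qp}$ acts on $\cK(I)$ through $\e^{-1}$. The operator $w-\e^{-1}(w)$ on $K'$ therefore factors through a $D^1$-equivariant map $\fl\ra\cK(I)$, which is zero by Lemma \ref{lem-inv}. Thus $G_{\Qp}$ acts through $\e^{-1}$ on $K'$, and trivially on $\cK(\Pi_1)/K'$.

Fix $w_0$ with $\e(w_0)\neq1$. The space $K''=\cK(\Pi_1)^{w_0}$ is a complement to $K'$, and it surjects onto $H$. Since $H^1(G_{\Qp},E(-1))$ has dimension one, the cocycles with values in $E(-1)$ which vanish at $w_0$ are the multiples of a single cocycle $\kappa$. Testing against continuous linear forms, we find a linear map $\nu:K''\ra K'$ such that
$$wx=x+\kappa(w)\nu(x)\qquad(x\in K'',\ w\in G_{\Qp}).$$

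Suppose that $\rho$ is not split. It has a basis with $we_1=\e^{-1}(w)e_1$ and $we_2=e_2+\kappa(w)e_1$. For each $x\in K''$, the map $e_1\mapsto\nu(x)$, $e_2\mapsto x$ is an element of $J(\rho)$, since $\cK(\Pi_1)\subset\cK(\Pi)$. Its image under $\partial$ is the image of $x$ in $H$. So $\partial$ is surjective.

Suppose that $\rho$ is split. Then $\St\subset\Pi$, and the same reasoning gives a map $\nu:\cK(\St)^{w_0}\ra\fl$. It vanishes on $X$, so it factors through $H$. As $\dim H=2>\dim\fl$, there is a Galois invariant vector in $\cK(\St)$ with non-zero image in $H$. So $\partial\neq0$.

It remains to rule out an abstract isomorphism $J(\rho)\simeq J'(\rho)$. Assume that there is one, and put $a=\dim\ker c$ and $b=\dim\coker c$. We show that $b\leq a$ and that $b\geq a+1$.

The transpose of $c$ becomes an endomorphism $f$ of a noetherian module $M$ over $\cO[[D_0]][1/p]$, with $\dim\ker f=b$ and $\dim\coker f=a$. For large $n$ the space $M_0=\ker f^n$ is finite-dimensional and $f$ is injective on $M/M_0$. By the snake lemma, $\ker f=\ker(f|_{M_0})$ and $\coker(f|_{M_0})$ embeds into $\coker f$. The kernel and the cokernel of $f|_{M_0}$ have the same dimension, so $b\leq a$.

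The spaces $J(\rho)^{D^1}$ and $J'(\rho)^{D^1}$ are finite-dimensional, by admissibility and because the centre acts trivially. By assumption they have the same dimension. The group $D^1$ acts trivially on $\ker c$, and $H^1(D^1,E)=0$. So $c$ maps $J'(\rho)^{D^1}$ onto $J(\rho)^{D^1}\cap\mathrm{im}\,c$, with kernel of dimension $a$. Hence the image of $J(\rho)^{D^1}$ in $\coker c$ has dimension $a$. By Lemma \ref{lem-inv} the map $\cK(\Pi)^{D^1}\ra H$ is zero, so $\partial$ kills this image. Since $\partial$ is non-zero on $\coker c$, we get $b\geq a+1$, a contradiction.
\end{proof}

\noindent Theorems \ref{theo-unob} and \ref{theo-ob} together prove Theorem \ref{main}.

\begin{rema}
Suppose that $\rho$ is not split, and take for $B(\rho)$ the largest representation as in (B4) without $G^1$-invariant vectors. By Lemma \ref{lem-coh} it has two trivial constituents and $H^1(G^1,B(\rho))=0$. Proposition \ref{prop-seq} and Theorem \ref{theo-ob} then give an exact sequence
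$$0\ra J'(\rho)\ra J(\rho)\ra\one^{\oplus2}\ra0.$$
This should be compared with the mod $p$ sequences of \cite[Theorem 1.3]{hw}. By Theorem \ref{main2}, it is Knight's construction which remains compatible with the cohomology of Shimura curves at such points.
\end{rema}

\end{document}
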